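# Random access to growing networks: nonlinear preferential attachment in polylogarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments on large random networks often inspect only a small part of the sample. For linear preferential attachment trees this part can be generated on demand, in polylogarithmic time per query. That method depends on the linearity of the weights, and the known algorithms for nonlinear attachment build the whole graph. We give exact generators with polylogarithmic preprocessing and query time in two settings: every attachment function bounded by a sublinear power, with any fixed number of edges per vertex, and trees with superlinear power attachment. Vertices are labelled by their true arrival times. The generators also report the number of vertices of any degree and sample from them. The proof cuts the evolution into short stretches, each of which is a Poisson family of small clusters that can be stored through its statistics alone.

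## 1. Introduction

Random graph models are widely used to test algorithms and statistical procedures meant for large real networks. Many such procedures, including random walks, local searches and sampling schemes, look at very few vertices. It is then wasteful to generate the whole network, and for very large networks it is impossible. One would prefer to generate only what is inspected, without changing the distribution of what is seen.

For growing networks this is difficult, since each edge depends on all earlier ones. Consider first the Barabási–Albert tree [6], in which a new vertex attaches to an old one with probability proportional to its degree. Equivalently, the new vertex picks a uniform old vertex and attaches either to it or to its parent. These choices are independent of the history. Even, Levi, Medina and Rosén [14] used this to answer adjacency queries on an $n$-vertex tree in polylogarithmic time.

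Many observed networks are better described by nonlinear attachment [18, 19]. There the copying description is lost, and the total attachment weight becomes a random quantity that depends on every vertex. To our knowledge, no generator with sublinear query time was known for such models, even for trees with weights $\sqrt{\text{degree}}$. We address this problem in two parts.

(a) For sublinear attachment, with any fixed number of edges per vertex, we construct an exact generator with polylogarithmic preprocessing and query time.

(b) We do the same for trees with superlinear power attachment, where a single vertex has degree of order $n$.

### 1.1. Organization of the paper

Section 1.2 defines the model and the queries, and Section 1.3 fixes conventions. The results are in Section 2. Earlier work and the ideas behind the proofs are discussed in Section 3. Section 4 derives the results from a simulation theorem for processes that probe random cells. Sections 5 and 6 prove that theorem.

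### 1.2. Model formulation

Fix an integer $m\ge1$ and an attachment function $f:\{0,1,\dots\}\to(0,\infty)$. The graph $G_1$ consists of the vertex $1$. To obtain $G_t$ from $G_{t-1}$, vertex $t$ sends $m$ edges, one after another. Each goes to $v\in[t-1]$ with probability proportional to $f(d_v)$, where $d_v$ is the current in-degree of $v$. Parallel edges are allowed.

We assume that $f(d)$ can be computed to $B$ binary places in time polynomial in $d+B$. The main examples are the power functions $f(d)=(d+m)^\alpha$ with $\alpha$ rational.

#### 1.2.1. Generators

A *generator* receives $n$, does some preprocessing, and then answers queries about $G_n$ of three kinds.

- $\mathsf{Out}(v)$ returns the endpoints of the edges sent by $v$.
- $\mathsf{Next}(v,s)$ returns the least $t>s$ that sends an edge to $v$, or $n+1$ if there is none.
- $\mathsf{Class}(d)$ returns the number of vertices of in-degree $d$ and, if there are any, a uniformly chosen one.

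The generator is *exact* if, for every adaptive choice of queries, its answers have the same joint law as answers read from a stored sample of $G_n$.

### 1.3. Preliminary notation

Time means bit operations on a random access machine with fair random bits. It therefore also bounds the new memory and the randomness used. We write $[j]=\{1,\dots,j\}$, and $\log$ is the natural logarithm.

Let $L\ge2$ be a size parameter. "Polynomial" means polynomial in $L$ unless we say otherwise. A randomized procedure is *fast* if there is a constant $C$ such that, for all $y\ge1$, its running time exceeds $(Ly)^C$ with probability at most $2^{-y}$.

By a union bound, a sequence of calls to fast procedures is fast if the number of calls is polynomial, has a geometric tail, or is polynomial in the running time of another fast procedure.

## 2. Results

### 2.1. Sublinear attachment

**Theorem 2.1.** *Suppose that $f(d)\le C_f(d+1)^\alpha$ for some constants $C_f$ and $\alpha<1$. There is $A=A(f,m)$ such that for every $c\ge1$ there is an exact generator for $G_n$ with the following property. For large $n$, with probability at least $1-n^{-c}$, the preprocessing and each of the first $n^c$ queries take time $O((\log n)^A)$.*

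*If we assume only that $f(d)=o(d)$, then for every $\varepsilon>0$ the same holds with time $O(n^\varepsilon)$.*

**Remark 1.** The function $f$ need not be monotone or bounded away from zero. Since labels are arrival times, the queries $\mathsf{Out}$ and $\mathsf{Next}$ also give access to every earlier graph $G_t$.

**Remark 2.** Under the first hypothesis the maximal degree is polylogarithmic with high probability (Lemma 4.4). So $\mathsf{Class}$ yields the whole degree distribution, and a vertex of maximal degree, in polylogarithmic time.

**Corollary 2.2.** *Under the first hypothesis of Theorem 2.1, a PRAM with $n(\log n)^{O(1)}$ processors can output an exact sample of $G_n$ in time $(\log n)^{O(1)}$, with probability at least $1-n^{-c}$ for large $n$.*

### 2.2. Superlinear attachment

**Theorem 2.3.** *Let $m=1$ and $f(d)=(d+1)^\alpha$, with $\alpha>1$ rational. There is $A=A(\alpha)$ such that for every $c\ge1$ there is an exact generator for $G_n$ with the following property. With probability $1-o(1)$, the preprocessing and each of the first $n^c$ queries take time $O((\log n)^A)$.*

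**Remark 3.** The exponent $\alpha=1$ is the case treated in [14], where the first vertex carries a loop. Together, the three results give polylogarithmic access to the adjacency lists of preferential attachment trees for every rational exponent.

## 3. Discussion

### 3.1. Local access to random objects

The study of query access to huge random objects began with Goldreich, Goldwasser and Nussboim [16]. The closest work to ours is [14]. It gives exact generators for the Barabási–Albert tree and the random recursive tree, with query times $O(\log^6n)$ and $O(\log^5n)$ with high probability. We use its notion of an exact generator that keeps a state between queries.

Later generators cover random graphs with independent edges and Catalan objects [9], and random walks [8]. Mansour, Rubinstein, Vardi and Xie [21] simulate online algorithms locally by following dependencies backwards in time. Bounds of that kind are exponential in the number of updates per item, which in our setting is a power of $\log n$.

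### 3.2. Generating preferential attachment graphs

Atwood, Ribeiro and Towsley [5] generate whole graphs for general attachment functions. For power functions, Allendorf, Meyer, Penschuck and Tran [1] obtain expected time $O(n)$, and $O((\sqrt n+n/P)\log P)$ on $P$ processors. In their model the $m$ endpoints are distinct. Fast parallel algorithms for trees were described by Machta and Machta [20].

The parallel algorithm of [1] uses batches of about $\sqrt n$ steps, within which the steps do not interact. Batch simulation of population protocols and reaction networks [7, 24] works on the same scale. Our batches have $n/(\log n)^{O(1)}$ steps, and the steps in them do interact.

### 3.3. Proof techniques

The continuous time embedding of Athreya and Karlin [3] gives each vertex an independent clock, which makes a tree easy to explore locally. The label of a vertex, however, is the number of births before its own, and this is a global quantity.

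We therefore put the clocks on the steps. A step finds its endpoints by probing uniform cells and rejecting most of them, so the total weight is never computed. The number of steps in a stretch is Poisson, as it would be in continuous time. In a short stretch, the clusters formed by steps that share cells are subcritical. Given the clusters, the steps are interleaved uniformly, so a random permutation supplies all the labels.

Several ingredients come from earlier work.

- Decomposing a particle system into interaction clusters is standard in propagation of chaos [17].
- Sampling a set of clusters as a Poisson process is the Boltzmann method [13].
- Our rejection step, in which untouched cells absorb the constraints, is a form of probabilistic divide-and-conquer [2].
- Section 6 applies the recursive method [15] to many objects at once, through multinomial counts as in [12]. Its bookkeeping of linear orders on trees follows Atkinson [4].
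- The superlinear case uses a known Bernoulli factory [22] and the structure theorem of Oliveira and Spencer [23].

### 3.4. Limitations

The exponent $A$ is large, and we make no claim of practical efficiency. Theorem 2.3 covers only trees, and its running time bound holds with probability $1-o(1)$ rather than $1-n^{-c}$. We do not treat nonlinear functions of linear growth. In that case many vertices have polynomial degree, and a cell would need polynomially many states.

## 4. Proofs

### 4.1. Preliminaries

We use two standard facts. First, $\log i!$ can be computed to $B$ places in time polynomial in $B+\log i$ [10, Chapter 4]. Second, by [11], a log-concave probability mass function $P$ on the integers with mode $i_0$ satisfies
$$P(i_0+i)\le P(i_0)\min\{1,e^{1-P(i_0)|i|}\}.$$

**Lemma 4.1.** *The following are fast on inputs of bit length at most $L$.*

*(a) Drawing a uniform integer from a range, or tossing a coin whose bias can be computed to $B$ places in time polynomial in $L+B$.*

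*(b) Drawing a binomial, Poisson or multinomial variable with rational parameters.*

*(c) Evaluating a uniform permutation of $[J]$, or its inverse, at one point, consistently with earlier evaluations.*

**Proof.** (a) Uniform integers are drawn by rejection. For the coin, compare the bias with a uniform variable digit by digit. The first $B$ digits fail to decide with probability $O(2^{-B})$.

(b) Binomial and Poisson laws are log-concave with explicit modes. Compute an integer $W$ with $1\le WP(i_0)\le4$. Then $P(i_0+i)/P(i_0)\le2^{1-\lfloor|i|/W\rfloor}$. This envelope has total mass at most $8W$, and it is sampled from a geometric variable, a uniform integer and a sign. Rejection sampling from it succeeds with probability at least $1/32$, and the acceptance coin is covered by (a). A multinomial variable is a sequence of binomials.

(c) Keep the revealed arguments and values in binary tries with subtree counts. At a new point, return a uniformly chosen unused value. ∎

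### 4.2. Probing processes

A *rule* consists of a finite set $Q$ of states, a finite set $\Sigma$ of memory values with an initial value $\sigma_0$, and rational transition probabilities $\gamma_p(\sigma,a;b,\sigma')$ for $1\le p\le k$, where $k\ge2$.

The rule acts on $N$ cells, each holding a state. A *step* starts with memory $\sigma_0$ and makes $k$ *probes*. Probe $p$ chooses a uniform cell, independently of the past. If the memory is $\sigma$ and the cell holds $a$, they are replaced by $\sigma'$ and $b$ with probability $\gamma_p(\sigma,a;b,\sigma')$.

The *record* of a step lists the cell and the triple $(a,b,\sigma')$ of each probe. A *run* of length $\ell$ is the sequence of records of $\ell$ consecutive steps.

The initial configuration is given by counts $(x_a)_{a\in Q}$, and the cells have *initial names* $(a,i)$ with $i\in[x_a]$. An *implicit run* is a data structure that stores the final counts $(x'_b)$. Together with some independent uniform permutations, it determines a run and gives the cells that end in state $b$ distinct *final names* $(b,i)$ with $i\in[x'_b]$. It supports three operations:

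- **(R1)** given $i\le\ell$, return the record of step $i$;
- **(R2)** given a cell, list the steps that probe it;
- **(R3)** convert between initial and final names.

The permutations are revealed only when needed, using Lemma 4.1(c).

**Theorem 4.2.** *Let $L$ bound $k$, $|Q|$, $|\Sigma|$, $\log N$, $\ell/N$ and the bit lengths of the transition probabilities. A fast procedure builds an implicit run of length $\ell$ that has exactly the law of the probing process. If the construction took time $Z$, then (R1)–(R3) are fast with parameter $L+Z$.*

The proof is in Sections 5 and 6. The polynomial dependence on $k$ is essential here, since our steps make polylogarithmically many probes.

### 4.3. From runs to graphs

Both generators follow the scheme described here. It has parameters $t_0$ (a power of two), $D$, $k$ and $B$.

Sample $G_{t_0}$ explicitly. For $T=t_0,2t_0,4t_0,\dots$ below $n$, *epoch $T$* adds the vertices $T<t\le\min(2T,n)$, one per step, using $N=4T$ cells. Each vertex occupies a cell whose state records its in-degree, an integer in $[0,D]$. The other cells are *blank*, and more blank cells are adjoined between epochs. When vertex $t$ is about to be added,
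$$N/4\le t-1<N/2.\tag{4.1}$$

**The ideal step.** A *trial* is a sequence of probes and coin tosses, with at most two coins per probe. It either fails and changes nothing, or selects a vertex and increases its in-degree by one. It must select $v$ with probability $\kappa f(d_v)$, where $\kappa>0$ does not depend on $v$. The trials are specified in Sections 4.4 and 4.5.

The *ideal step* repeats trials until $m$ have succeeded. It then probes until it finds a blank cell, and places the new vertex there.

**The rule.** A coin of bias $\xi$ is tossed by comparing $\xi$ with a uniform variable. Compute $B$-digit numbers $\xi^-\le\xi\le\xi^+$ with $\xi^+-\xi^-\le2^{2-B}$. The coin is *undecided* if the uniform variable falls between them. An *incident* occurs when

(i) a coin is undecided, or

(ii) a probe meets a cell that records in-degree $D$, or

(iii) the ideal step is not complete after $k-1$ probes.

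The rule follows the ideal step until that step is complete or an incident occurs. Its remaining probes change nothing, with one exception: after an incident, probe $k$ writes a special state $\dagger$, which is never removed. The memory holds the position within the ideal step, any selection made by the current probe, and the cause of any incident. All transition probabilities have $O(B)$ digits.

**The generator.** Build an implicit run for each epoch, using the final names of one epoch as initial names in the next. The final counts show whether $\dagger$ is present, and hence whether there was an incident.

If there was one, read all the records and rebuild the graph up to the first incident. Finish the trial in progress, if there is one, as in the ideal step. An undecided coin is resolved with its conditional bias. Then draw all remaining edges directly from the definition of $G_n$, and answer queries from the stored graph.

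**Lemma 4.3.** *The graph so defined has the law of $G_n$.*

**Proof.** Fix an edge and condition on everything before work on it begins. We perform independent trials, each carried to its end. We stop at a success, or switch to a direct draw before some trial. Whether the $i$th trial is started depends only on what precedes it. So the edge goes to $v$ with probability
$$\sum_{i\ge1}\mathbb P(\text{trial $i$ is started})\,\kappa f(d_v)+\mathbb P(\text{direct draw})\frac{f(d_v)}{\sum_uf(d_u)},$$
which is proportional to $f(d_v)$. ∎

**Queries.** Suppose there was no incident. Using (R1)–(R3) we can follow any cell through all epochs and read every step that probed it. The step at which the cell ceased to be blank gives the label of its vertex. For vertices of $G_{t_0}$ we use the stored graph.

- For $\mathsf{Out}(v)$, read the step that added $v$ and find the labels of the selected cells.
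- For $\mathsf{Next}(v,s)$, follow the cell of $v$ and collect the steps that selected it.
- For $\mathsf{Class}(d)$, read the final counts, choose a uniform final name among the cells that record in-degree $d$, and find its label.

Let $L\ge\log n$ bound $t_0$, the parameters in Theorem 4.2, and the time needed to compute the rules. Apply the definition of a fast procedure with $y=(2c+3)\log_2n$ and take a union bound. For large $n$, outside an event of probability $n^{-c-1}$, either an incident occurs or the preprocessing and each of the first $n^c$ queries take polynomial time.

We always take $B=\lceil(c+4)\log_2n+\log_2k\rceil+3$. There are at most $2kn$ coins, so (i) has probability at most $n^{-c-3}$. It remains to specify the trials and to bound (ii) and (iii).

### 4.4. Proof of Theorem 2.1 and Corollary 2.2

Fix a rational $c_0$ with $0<c_0\le\frac12\min_{d\le2m}f(d)$, and set
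$$\Phi(d)=\prod_{i<d}\Big(1+\frac1{f(i)}\Big).$$

**Lemma 4.4.** *When an edge of vertex $t$ is placed, $\sum_{v<t}f(d_v)\ge c_0(t-1)$. Moreover,*
$$\mathbb P(G_n\text{ has a vertex of in-degree}\ge D)\le\frac{n(en)^{m/c_0}}{\Phi(D)}.$$

**Proof.** The in-degrees sum to less than $m(t-1)$, so at least half of them are at most $2m$. This gives the first claim.

The edge therefore goes to $v$ with conditional probability at most $f(d_v)/(c_0(t-1))$. Since $\Phi(d+1)-\Phi(d)=\Phi(d)/f(d)$, it multiplies the expectation of $\Phi(d_v)$ by at most $1+1/(c_0(t-1))$. Hence $\mathbb E\,\Phi(d_v)\le(en)^{m/c_0}$ in $G_n$. Now apply Markov's inequality and a union bound over $v$. ∎

Choose $D$ with $\Phi(D)\ge n^{c+3}(en)^{m/c_0}$. By Lemmas 4.3 and 4.4, the first incident is of type (ii) with probability at most $n^{-c-2}$.

If $f(d)\le C_f(d+1)^\alpha$, where we may assume $\alpha\ge0$, then
$$\log\Phi(D)\ge D\log\Big(1+\frac1{C_fD^\alpha}\Big)\ge\frac{D^{1-\alpha}}{C_f+1}.$$
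So we can take $D=O((\log n)^{1/(1-\alpha)})$. If $f(d)=o(d)$, then $\log\Phi(D)/\log D\to\infty$. So for any $\varepsilon'>0$ we can take $D=\lceil n^{\varepsilon'}\rceil$ when $n$ is large.

Let $t_0=1$, and let $F\ge\max_{d\le D}f(d)$ be an integer with $F=O(D)$. A trial is a single probe. If it meets a vertex of in-degree $d$, it selects that vertex with probability $f(d)/F$. Thus $\kappa=1/(NF)$.

By (4.1) and Lemma 4.4, a trial succeeds with probability at least $c_0/(4F)$. A probe finds a blank cell with probability more than $1/2$, which is larger still. Take
$$k=1+(m+1)\big\lceil4Fc_0^{-1}(c+3)\log n\big\rceil .$$
Then the first incident is of type (iii) with probability at most $(m+1)n^{-c-2}$.

All parameters are polynomial in $D+\log n$, with a degree that does not depend on $c$ or $\varepsilon'$. Theorem 2.1 follows, on taking $\varepsilon'$ small in the second case. ∎

For Corollary 2.2, run the preprocessing on one processor. The construction in Section 6 uses polylogarithmically many permutations, each on at most $n(\log n)^{O(1)}$ points. Draw each in full by sorting independent keys of $O(\log n)$ bits in parallel, and redraw if there is a tie. Each query $\mathsf{Out}(v)$ is now a deterministic computation of polylogarithmic length, and all $n$ can be run at once. ∎

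### 4.5. Proof of Theorem 2.3

Let $t_0$ be the least power of two that is at least $\log n$, and let $D=t_0$. The *hub* $w$ is a vertex of maximal in-degree in $G_{t_0}$. Call $G_t$ *regular* if $w$ has in-degree at least $t/D$ and every other vertex has in-degree less than $D$.

**Lemma 4.5.** *With probability $1-o(1)$, $G_t$ is regular for all $t_0\le t\le n$.*

**Proof.** By [23, Theorem 1.2], the union $G_\infty$ of the trees $G_t$ is almost surely obtained from a finite tree by attaching infinitely many trees of bounded size to one of its vertices, say $v^*$. So there is a finite random $B_0$ such that every component of $G_\infty-v^*$ has at most $B_0$ vertices.

Every other vertex then has in-degree at most $B_0$. Also $t\le1+B_0(d_{v^*}+1)$ in $G_t$ for $t\ge v^*$, so $d_{v^*}\ge t/(2B_0)$ for large $t$. Since $t_0=D\to\infty$, almost surely $w=v^*$ and the claim holds for all large $n$. ∎

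The degree of the hub is too large to store in a cell, so we record it differently. The cell of $w$ has a state of its own, with no degree. This cell and the cells of the children of $w$ carry a *flag*. At the start of a step, the fraction of flagged cells is
$$z=(d_w+1)/N,\qquad\text{so that}\qquad f(d_w)=N^\alpha z^\alpha .$$
When a step selects $w$, it flags the new vertex. Since $m=1$, no trial takes place in between.

**A coin of bias $z^\alpha$.** We use the method of [22]. Write $\alpha=\lfloor\alpha\rfloor+\beta$. First make $\lfloor\alpha\rfloor$ probes, and answer tails unless all are flagged. Then, for $i=1,2,\dots$, make a probe. If it is flagged, answer heads. Otherwise answer tails with probability $\beta/i$, and continue with the remaining probability.

By the binomial series, the second stage answers tails with probability
$$\sum_{i\ge1}(1-z)^i\,\frac\beta i\prod_{j<i}\Big(1-\frac\beta j\Big)=1-z^\beta .$$
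So heads has probability $z^\alpha$.

**The trial.** Let $F=\lceil(D+1)^\alpha\rceil$. With probability $NF/(NF+N^\alpha)$, make one probe, and if it meets a vertex $v\ne w$, select $v$ with probability $f(d_v)/F$. Otherwise toss the coin above, and select $w$ on heads. Every vertex $v$, including $w$, is selected with probability $f(d_v)/(NF+N^\alpha)$, as required.

**Incidents.** Consider a step that starts from a regular graph. An incident of type (ii) cannot occur in its trials, and by Lemma 4.5 we may ignore that type altogether. By (4.1), $z\ge1/(4D)$. So a trial selects $w$ with probability at least
$$p_0=\frac{(4D)^{-\alpha}}{F+1}.$$

Let $J=\lceil(c+3)p_0^{-1}\log n\rceil$. Each of the following has probability at most $n^{-c-3}$:

- more than $J$ trials are needed;
- a given trial uses more than $\lfloor\alpha\rfloor+J$ probes;
- more than $J$ probes are needed to find a blank cell.

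Take $k=1+J(\lfloor\alpha\rfloor+J)+J$. Summing over the steps and using Lemma 4.5, an incident occurs with probability $o(1)$. All parameters are polylogarithmic in $n$.

**Queries about the hub.** The record of a step shows whether it selected $w$, so $\mathsf{Out}$ works as before. The in-degree of $w$ is read from the final number of flags, which completes $\mathsf{Class}$.

For $\mathsf{Next}(w,s)$, call $\mathsf{Out}(s+1),\mathsf{Out}(s+2),\dots$ until $w$ appears or $n$ is passed. From a regular graph, the next vertex attaches to $w$ with probability at least $p_0$. So the probability that all the graphs are regular and some $J$ consecutive vertices after $t_0$ avoid $w$ is at most $n^{-c-2}$. Otherwise the search uses at most $t_0+J$ calls. ∎

## 5. Analysis of a short stretch

We now prove Theorem 4.2. Set $\delta=1/(100k^2|Q|)$. Until Section 6.4 we assume that $N\ge1/\delta$, and we fix an integer $r$ with $1\le r\le\delta N$.

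**Proposition 5.1.** *A fast procedure produces an integer $M$ and an implicit run of length $M$ with the following properties. The law of $M$ is Poisson with mean $r/2$, conditioned to lie in $[r/4,r]$. Given $M$, the run has the law of the probing process. Operations (R1)–(R3) are fast in the sense of Theorem 4.2.*

This section describes the procedure and identifies its law. Section 6 implements it.

### 5.1. Diagrams

Identify the probes of $j$ steps with $[j]\times[k]$, ordered lexicographically. A *skeleton* is a partition of this set into blocks, called *lines*. A line stands for the probes of one cell.

A *diagram* $\Gamma$ is a skeleton together with an initial state for each line and an outcome $(b,\sigma')$ for each probe. These determine the state and memory seen by every probe. Let $\pi(\Gamma)$ be the product of the corresponding transition probabilities, and let $y_a(\Gamma)$ be the number of lines with initial state $a$. For a fixed skeleton and fixed initial states, $\pi$ sums to one.

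A run of length $j$ is the same thing as a diagram with an injection of its lines into cells of the same initial state. Its probability is $N^{-kj}\pi(\Gamma)$.

A *wire* joins two consecutive probes of a line. The wires form a multigraph on the steps, possibly with loops. If it is connected, we call the diagram *connected*. It then has $j-1+h$ wires and $(k-1)j+1-h$ lines, for some *excess* $h\ge0$. A connected diagram with $h=0$ is a *tree*. In a tree, the probes of each step lie on different lines.

Put $\nu=r/2$ and $\lambda=\nu/N^k$. Choose a rational $\rho$ with $O(\log N)$ bits such that
$$(1-1/N)\,e^{-k\nu/N}\le\rho\le e^{-k\nu/N}.$$
Let $u_a=\rho x_a$ and $U=\rho N$, so that $N/2\le U\le N$. A diagram with $j$ steps has weight
$$\operatorname{wt}(\Gamma)=\frac{\lambda^j}{j!}\,\pi(\Gamma)\prod_au_a^{y_a(\Gamma)} .$$
The diagrams on a skeleton with $j$ steps and $s$ lines have total weight $\lambda^jU^s/j!$.

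### 5.2. The total weight of the clusters

**Lemma 5.2.** *The total weight of all trees is at most $N-(k-1)\nu-U$.*

**Proof.** Let $V(U)$ be the total weight of all trees plus $U$, where the extra term counts a line with no probes. Let $R=UV'(U)$ count the same objects with a marked line.

The marked line meets a set of steps, each at one of its $k$ probes. When such a step is deleted, its other $k-1$ lines become the marked lines of disjoint trees. Hence $R=U\exp(k\lambda R^{k-1})$, and trees with a marked step have total weight $\lambda R^k$. In every tree, the number of lines minus $k-1$ times the number of steps is one. So
$$V=R-(k-1)\lambda R^k .$$

Let $U_0=Ne^{-k\nu/N}$. Then $R(U_0)$ is the least nonnegative solution of $R=U_0\exp(k\lambda R^{k-1})$, and $N$ is a solution. The map $s\mapsto s\exp(-k\lambda s^{k-1})$ is strictly increasing on $[0,N]$, because $k(k-1)\nu/N<1$. Therefore $R(U_0)=N$, and
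$$V(U)\le V(U_0)=N-(k-1)\nu .\qquad∎$$

Let $K=\lceil\log_2N\rceil$. A connected diagram with at most $r$ steps is *small* if it is a tree with at most $K$ steps, and *exceptional* otherwise.

**Lemma 5.3.** *The connected diagrams with at most $r$ steps and positive excess have total weight at most $1$. A fast procedure lists the points of a Poisson process with intensity $\operatorname{wt}$ on the exceptional diagrams.*

**Proof.** A *code* of type $(j,h)$ consists of a tree on $[j]$, a choice of probe at each end of each of its edges, and a sequence of $h$ further ordered pairs of probes. There are $j^{j-2}k^{2(j-1)}(kj)^{2h}$ such codes. Give each the intensity
$$\frac{\lambda^jU^{(k-1)j+1-h}}{j!\,h!}.$$

A code is *valid* if the following conditions hold:

- its $j-1+h$ pairs are distinct and are the wires of a skeleton;
- each further pair lists its earlier probe first;
- its tree is the spanning tree found by scanning those wires greedily in lexicographic order.

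Validity can be checked in time polynomial in $k+j+h$. Each connected skeleton of excess $h$ has exactly $h!$ valid codes, so their total intensity is the total weight of its diagrams.

Put $\theta=k^2\lambda U^{k-1}\le1/200$ and $\beta_j=(kj)^2/U$. For $j\le r$ we have $\beta_j\le2k^2\delta j\le j$. The codes of type $(j,h)$ have total intensity
$$I(j,h)=\frac{j^j}{j!}\,\theta^j\,\frac{\beta_j^{\,h-1}}{h!}.$$
For $h\ge1$ and $j\le r$ we have $\beta_j^{h-1}/h!\le2^{1-h}e^{2j}$, and so
$$I(j,h)\le2^{1-h}(e^3\theta)^j\le2^{-j-h}.$$
Summing over $j,h\ge1$ proves the first claim. For $h=0$ and $j>K$ we have $I(j,0)\le N(e\theta)^j\le2^{-j}$.

Now draw a Poisson process with intensity $2^{-j-h}$ on $\{j\ge1,\ h\ge0\}$, which has total mass $2$. Discard the points with $j>r$, and those with $h=0$ and $j\le K$. Keep each remaining point with probability $2^{j+h}I(j,h)$. For each kept point, draw a uniform code of that type and discard it if it is invalid.

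Give the lines of each surviving skeleton independent initial states with probabilities $x_a/N$, and draw the outcomes from the rule. The result has intensity $\operatorname{wt}$. The procedure is fast because the number of points and their coordinates have geometric tails. ∎

### 5.3. The rejection step

Write $\psi(u,i)=e^{-u}u^i/i!$ and $\psi^*(u)=\max_i\psi(u,i)=\psi(u,\lfloor u\rfloor)$. An *attempt* consists of three stages.

1. Draw a Poisson process with intensity $\operatorname{wt}$ on the connected diagrams with at most $r$ steps. Let $M$ be the total number of steps, and $y_a$ the total number of lines with initial state $a$.
2. Reject unless $r/4\le M\le r$ and $y_a\le x_a$ for all $a$. If these hold, accept with probability $\prod_a\psi(u_a,x_a-y_a)/\psi^*(u_a)$.
3. Interleave the steps of the diagrams uniformly, keeping the order within each diagram. Choose a uniform injection of the lines into cells of the same initial state.

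**Lemma 5.4.** *An attempt is accepted with probability at least an absolute positive constant. Given acceptance, $M$ and the resulting run have the law stated in Proposition 5.1.*

**Proof.** Let $\mu$ be the total intensity in stage 1. Fix a diagram $\Gamma$ with $j\le r$ steps. Suppose its components, with their steps renumbered in increasing order, are the connected diagrams $C$ with multiplicities $n_C$, where $C$ has $j_C$ steps.

Stage 1 produces this multiset with probability $e^{-\mu}\prod_C\operatorname{wt}(C)^{n_C}/n_C!$. There are $j!/\prod_C(j_C!)^{n_C}$ interleavings, and $\prod_Cn_C!$ of them give $\Gamma$. So drawing and interleaving produces $\Gamma$ with probability $e^{-\mu}\operatorname{wt}(\Gamma)$.

Now fix a run with diagram $\Gamma$ and length $j\in[r/4,r]$. The attempt is accepted and returns this run with probability
$$e^{-\mu}\operatorname{wt}(\Gamma)\prod_a\frac{\psi(u_a,x_a-y_a)}{\psi^*(u_a)}\cdot\frac{(x_a-y_a)!}{x_a!}
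=\Lambda\,\psi(\nu,j)\,N^{-kj}\pi(\Gamma),\tag{5.1}$$
where
$$\Lambda=e^{\nu-\mu-U}\prod_a\frac{u_a^{x_a}}{x_a!\,\psi^*(u_a)}
=e^{\nu+N-\mu-U}\rho^N\prod_a\frac{\psi^*(x_a)}{\psi^*(u_a)} .$$
Since $\Lambda$ does not depend on the run, (5.1) gives the stated law. It also shows that the acceptance probability is $\Lambda\,\mathbb P(r/4\le\operatorname{Poi}(r/2)\le r)$. The second factor is positive for every $r\ge1$ and tends to one, so it is bounded below.

It remains to bound $\Lambda$. By Lemmas 5.2 and 5.3, $\mu+U\le N-(k-1)\nu+1$. Also $\rho^N\ge e^{-k\nu}/4$. Hence
$$e^{\nu+N-\mu-U}\rho^N\ge e^{-1}/4 .$$

The function $u\psi^*(u)$ is continuous and nondecreasing, since its logarithmic derivative between integers is $(1+\lfloor u\rfloor-u)/u$. So $\psi^*(x_a)/\psi^*(u_a)\ge\rho$. Finally, $|Q|k\nu/N\le1$ and $|Q|\le N$ give $\rho^{|Q|}\ge e^{-1}/4$. Therefore $\Lambda\ge e^{-2}/16$. ∎

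## 6. Implicit storage of the clusters

Stage 1 may produce about $r$ small trees, of too many different types to list. We store them through the counts of their constituent parts.

### 6.1. A specification for small trees

A *specification* is a finite list of classes of weighted objects. Each class is an *atom*, meaning a single object with a nonnegative rational weight, or a disjoint union of earlier classes, or a Cartesian product of earlier classes. Weights multiply in products. An object is identified with its derivation from atoms.

**Lemma 6.1.** *In polynomial time one can construct a specification containing classes $\mathcal T_1,\dots,\mathcal T_K$ and atoms $\mathrm{source}(a)$, $\mathrm{sink}(a)$ for $a\in Q$, with the following properties.*

*The objects of $\mathcal T_j$ correspond bijectively to the trees $\Gamma$ with $j$ steps, and have weight $j!\lambda^{-j}\operatorname{wt}(\Gamma)$. Their derivations have polynomial size and can be decoded in polynomial time. The occurrences of $\mathrm{source}(a)$ correspond to the lines that start in state $a$, and those of $\mathrm{sink}(a)$ to the lines that end in state $a$. The total weights of all classes can be computed in polynomial time.*

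**Proof.** Give each probe an *entrance*, labelled by the state it reads, and an *exit*, labelled by the state it writes. In a tree, a wire joins an exit to an entrance of a later step with the same label. Unwired entrances are *sources* and unwired exits are *sinks*. Conversely, any tree on $[j]$ made of such wires, using each entrance and exit at most once, defines a tree diagram. The required weight is the product of the transition probabilities, times $u_a$ for each source labelled $a$.

We describe a tree from a root step outwards. A pair $\mathbf i=(i_-,i_+)$ will count attached steps that come before and after the root. Write $|\mathbf i|=i_-+i_+$, and consider only $|\mathbf i|\le K$.

*Branches.* The class $\mathcal A_-(a,\mathbf i)$ describes what may be attached to an entrance labelled $a$. For $\mathbf i=0$ it is the atom $\mathrm{source}(a)$, of weight $u_a$. Otherwise it consists of trees with $|\mathbf i|$ steps in which one sink labelled $a$, in one of the first $i_-$ steps, is declared *open*.

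The class $\mathcal A_+(b,\mathbf i)$ describes what may be attached to an exit labelled $b$. For $\mathbf i=0$ it is the atom $\mathrm{sink}(b)$, of weight $1$. Otherwise it consists of trees with $|\mathbf i|$ steps in which one source labelled $b$, in one of the last $i_+$ steps, is open. Open ends contribute neither an atom nor a weight.

*Partial root steps.* Let $\iota$ be either $\varnothing$ or a triple $(\pm,p',a')$. The triple says that the entrance ($-$) or exit ($+$) of probe $p'$ of the root is open, with label $a'$.

An object of $\mathcal H(\iota,p,\sigma,\mathbf i)$ consists of the labels and memory values of the first $p$ probes of the root, ending with memory $\sigma$, and of the branches attached to those probes. It also includes a linear order on the root and all attached steps. This order respects the wires and has $i_-$ steps before the root and $i_+$ after it. For $p=0$, the class is an atom of weight $1$ if $\sigma=\sigma_0$ and $\mathbf i=0$, and is empty otherwise.

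Let $\mathcal S(i,i',i'')$ be the class of words with $i$, $i'$ and $i''$ copies of three letters, each word having weight $1$. It is specified by splitting off the first letter. Adding probe $p$ to the root gives
$$\begin{aligned}\mathcal H(\iota,p,\sigma,\mathbf i)=\bigsqcup\ &\mathcal H(\iota,p-1,\sigma',\mathbf i^0)\times\{\gamma_p(\sigma',a;b,\sigma)\}\times\mathcal A_-(a,\mathbf i^1)\times\mathcal A_+(b,\mathbf i^2)\\&\times\mathcal S(i^0_-,i^1_-,i^2_-)\times\mathcal S(i^0_+,i^1_+,i^2_+).\end{aligned}$$
The union is over $\sigma',a,b$ and $\mathbf i^0+\mathbf i^1+\mathbf i^2=\mathbf i$, and the braces denote an atom with the indicated weight. The two words merge the three orders before the root and after it.

If $\iota=(-,p,a')$, keep only the terms with $a=a'$ and $\mathbf i^1=0$, and omit the factor $\mathcal A_-$. If $\iota=(+,p,a')$, keep only those with $b=a'$ and $\mathbf i^2=0$, and omit $\mathcal A_+$.

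*Closing the recursion.* Root a branch at the step with the open end, and root a whole tree at its first step. For $\mathbf i\ne0$ this gives
$$\mathcal A_-(a,\mathbf i)=\bigsqcup_{p,\sigma}\ \bigsqcup_{0\le l<i_-}\mathcal H\big((+,p,a),k,\sigma,(l,|\mathbf i|-1-l)\big),$$
$$\mathcal A_+(b,\mathbf i)=\bigsqcup_{p,\sigma}\ \bigsqcup_{i_-\le l<|\mathbf i|}\mathcal H\big((-,p,b),k,\sigma,(l,|\mathbf i|-1-l)\big),$$
and
$$\mathcal T_j=\bigsqcup_\sigma\mathcal H\big(\varnothing,k,\sigma,(0,j-1)\big).$$

List the word classes first. Order the other classes by $|\mathbf i|$, with the classes $\mathcal A_\pm$ before the classes $\mathcal H$, and the latter by increasing $p$. Put the $\mathcal T_j$ last. Every right-hand side then uses only earlier classes.

There are polynomially many classes and terms. A derivation has size $O(kK^2)$, and the displayed bijections decode it. The atoms have a common denominator of polynomial bit length, and each object contains polynomially many atoms. So the total weights have polynomial bit length and can be computed along the list. ∎

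### 6.2. Drawing many objects at once

**Lemma 6.2.** *Let $n_1,\dots,n_K$ be given, with $n_j=0$ whenever $\mathcal T_j$ has total weight zero. A fast procedure builds a representation of independent objects $\Gamma_{j,i}\in\mathcal T_j$, $i\in[n_j]$, each distributed in proportion to weight. It computes the total number of occurrences of each atom and numbers these occurrences. The following operations are fast:*

*(a) given $(j,i)$, return $\Gamma_{j,i}$ with the numbers of its atom occurrences;*

*(b) given an atom and an occurrence number, return the pair $(j,i)$ of the object that contains it.*

**Proof.** Delete the classes of total weight zero. Send $n_j$ *requests* to $\mathcal T_j$, and process the classes from last to first. When a class $\mathcal X$ is reached, it has received some number $n_{\mathcal X}$ of requests. They are numbered consecutively, in one block for each place from which they came.

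If $\mathcal X$ is a product, pass every request to every factor, preserving the order.

If $\mathcal X$ is a union of $\mathcal X_1,\dots,\mathcal X_s$, draw a multinomial vector $(l_1,\dots,l_s)$ with sum $n_{\mathcal X}$ and probabilities proportional to the total weights of the parts. Take an independent uniform permutation $\tau_{\mathcal X}$ of $[n_{\mathcal X}]$. Request $i$ goes to the part $\mathcal X_g$ for which
$$\tau_{\mathcal X}(i)-l_1-\dots-l_{g-1}\in[l_g],$$
and this number is its position in the block sent to $\mathcal X_g$.

A multinomial vector arranged in uniform order is an independent sequence. So, given all that happened at the classes processed earlier, the requests at $\mathcal X$ choose their parts independently with the correct probabilities. The resulting derivations are therefore independent and distributed in proportion to weight. The occurrences of an atom are the requests it receives.

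Only the block sizes are computed in advance. A request can be followed one level down or up using these sizes and at most one evaluation of $\tau_{\mathcal X}$ or its inverse. Derivations have polynomial size, so (a) and (b) are fast. ∎

### 6.3. Proof of Proposition 5.1

In stage 1 of an attempt, list the exceptional diagrams by Lemma 5.3. For each $j\le\min(K,r)$, draw the number $n_j$ of small trees with $j$ steps. This is a Poisson variable whose rational mean is given by Lemma 6.1. Represent these trees by Lemma 6.2.

The numbers $M$ and $y_a$ are now known. The coin in stage 2 is covered by Lemma 4.1(a), since its logarithm involves only logarithms of rationals and of factorials. So an attempt is fast. By Lemma 5.4, the number of attempts until acceptance has a geometric tail. Acceptance depends only on the stored data, so the permutations in Lemma 6.2 remain uniform.

Stage 3 is implemented with further independent permutations.

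*Times.* Number the steps of all diagrams consecutively, one diagram after another, with the small trees grouped by size. Take a uniform permutation $\tau$ of $[M]$. Each diagram uses the images of its numbers, sorted increasingly, as the times of its steps. This is a uniform interleaving.

*Initial names.* For each $a$, number the lines that start in state $a$. First come the occurrences of $\mathrm{source}(a)$, then the lines of exceptional diagrams, and then $x_a-y_a$ *idle* lines with no probes. A uniform permutation of $[x_a]$ assigns these lines to the cells $(a,i)$. This gives a uniform injection.

*Final names.* For each $b$, number the lines that end in state $b$ in the same way, using $\mathrm{sink}(b)$. These numbers are the final names, and there are $x'_b$ of them.

Given a time, $\tau^{-1}$ identifies its diagram. Given an initial or final name, we find its line. Unless the line is idle, we then find its diagram by Lemma 6.2(b) or from the exceptional list. In each case we reconstruct that one diagram and evaluate the permutations on its steps and lines. This answers (R1)–(R3). A diagram has at most $\max(K,Z)$ steps, so the operations are fast with parameter $L+Z$. ∎

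### 6.4. Proof of Theorem 4.2

If $N<1/\delta$, then $N$ and $\ell\le LN$ are polynomial, and we simulate the run explicitly.

Otherwise apply Proposition 5.1 repeatedly, with $r$ equal to the smaller of $\lfloor\delta N\rfloor$ and the number of steps still required. The final names of each stretch serve as initial names for the next. Each stretch has length between $r/4$ and $r$. So we reach exactly $\ell$ steps after $O(\ell/(\delta N)+\log N)$ stretches, which is polynomially many.

Given the past, the law of the length of a stretch depends only on the earlier lengths. Given its length as well, the stretch is a run of the probing process from the current configuration. Renaming the cells by a bijection determined by the past does not affect this, because probes are uniform. Hence, conditionally on all the lengths, the concatenation has the law of a run of length $\ell$.

Each operation on the concatenation is answered by following at most $k$ cells through the stretches. This uses polynomially many operations on individual stretches. ∎
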